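\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\half{\lceil n/2\rceil}

\begin{document}

\title[Symmetric chains for groups of bounded fixity]
{Symmetric chain decomposition for quotients of Boolean algebras by groups of bounded fixity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $f$, and let $G$ be a transitive group of degree $n$ in which no nonidentity element fixes more than $f$ points. The quotient $B_n/G$ of the Boolean algebra is shown to have a symmetric chain decomposition once $n$ is large in terms of $f$. This carries a theorem known for cyclic groups over to all large regular, Frobenius and dihedral groups. In particular, it settles the dihedral case of the Canfield--Mason conjecture for all but finitely many $n$.
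\end{abstract}

\maketitle

\section{Introduction}

Hersh and Schilling~\cite{HS} used cyclic bracketing to decompose the quotient $B_n/C_n$ of a Boolean algebra by a cyclic group into symmetric chains. The case of prime $n$ goes back to Griggs, Killian and Savage~\cite{GKS}, and the first proof for all $n$ to Jordan~\cite{Jo}. We show that for large $n$ such a decomposition exists for a much more general reason: the elements of the group have few fixed points. Say that $G\le S_n$ has {\it fixity at most $f$} if every nonidentity element fixes at most $f$ points. Our main result, Theorem~\ref{main}, is that $B_n/G$ has a symmetric chain decomposition whenever $G$ has fixity at most $f$, every orbit of $G$ on points has size greater than $f$, and $n\ge n_0(f)$. Nothing is assumed about the abstract structure of $G$.

We choose the longest chains first, by a random procedure that keeps them well separated. The other chains are grown outward from the middle by common transversals, following Griggs~\cite{Gr}. His argument requires the normalized matching property, which fails for dihedral quotients (Example~\ref{ex}), so we replace it by a weaker condition. We verify this condition using the Kruskal--Katona theorem and a variant of the bound of Frankl and Pach~\cite{FP} on null designs.

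Canfield and Mason~\cite{CM} conjectured that $B_n/G$ has a symmetric chain decomposition for every $G\le S_n$. Duffus, McKibben-Sanders and Thayer~\cite{DMT} proved this for groups generated by powers of disjoint cycles. Dhand~\cite{Dh} showed that if $Q$ has such a decomposition then so does $Q^t/C_t$, and Duffus and Thayer~\cite{DT} treated wreath products. The groups in these papers are assembled from cyclic, symmetric and alternating groups by direct and wreath products. The dihedral group is singled out in~\cite{DMT} and is Problem~1 of~\cite{DT}, where it is recorded as known only for $n\le4$. We know of no later progress on it. Our theorem solves that problem for all large $n$, and it also applies to groups such as $\mathrm{AGL}_1(q)$ and $\mathrm{PGL}_2(q)$.

Interest in the conjecture comes in part from Stanley's theorem~\cite{St} that every $B_n/G$ is rank-symmetric, rank-unimodal and strongly Sperner. A symmetric chain decomposition would explain all three properties at once. We do not prove the full conjecture, which includes Stanley's problem on the lattice of partitions in a rectangle. Our proof also gives no explicit rule for the chains, and it says nothing for $n<n_0(f)$.

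\section{Growing chains from the middle}

A {\it set} will mean a subset of $[n]=\{1,\dots,n\}$. We write $x+b$ and $x-a$ for adding and deleting a point. The {\it distance} between sets of equal size is $d(x,y)=|x\setminus y|$.

The elements of $P=B_n/G$ are the $G$-orbits of sets, with $Gx\le Gy$ if $gx\subseteq y$ for some $g\in G$. Let $P_k$ consist of the orbits of $k$-sets. A chain is {\it symmetric} if for some $k$ it consists of one element of each rank $k,k+1,\dots,n-k$. For $U\subseteq P$, let $\widetilde U$ be the family of all sets whose orbits lie in $U$. Complementation is an order-reversing involution of $P$, which we denote by $U\mapsto U^c$.

Besides Hall's theorem, we use three published results.
\begin{itemize}
\item (Stanley~\cite{St}.) For $1\le k\le\half$ there is an injection $P_{k-1}\to P_k$ sending each element to one that covers it.
\item (Ford--Fulkerson~\cite{FF}.) Two families $A_1,\dots,A_M$ and $A'_1,\dots,A'_M$ of finite sets have a common transversal if and only if
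\[
\Big|\bigcup_{i\in I}A_i\cap\bigcup_{j\in J}A'_j\Big|\ge |I|+|J|-M
\quad\text{for all } I,J\subseteq[M].
\]
\item (Kruskal--Katona, in the form of Lov\'asz~\cite[Problem 13.31]{Lo}.) A family of $\binom zk$ sets of size $k$, where $z\ge k$ is real, has a lower shadow of size at least $\binom z{k-1}$.
\end{itemize}

Consider $R_{k-1}\subseteq P_{k-1}$ and $R_k\subseteq P_k$, of sizes $M>0$ and $N$. For $X\subseteq R_{k-1}$, let $\nabla X$ consist of the elements of $R_k$ that cover some element of $X$. For $Z\subseteq R_k$, let $\partial Z$ consist of the elements of $R_{k-1}$ covered by some element of $Z$.

\begin{definition}
Let $s>0$ and $1\le\lambda\le N/M$. The pair $(R_{k-1},R_k)$ is {\it $(s,\lambda)$-expanding} if the following hold:
\begin{itemize}
\item[(E1)] $|\nabla X|\ge\lambda|X|$ whenever $|X|\le s$;
\item[(E2)] $|Z|\le\lambda|\partial Z|$ whenever $|\partial Z|<s$;
\item[(E3)] $|\nabla X|\ge\frac NM|X|$ whenever $s<|X|\le M-s$.
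\end{itemize}
\end{definition}

The normalized matching property asks for the inequality in (E3) for every $X$.

\begin{example}\label{ex}
Let $G$ be the dihedral group of the $3m$-gon. The stabilizer of $\{3,6,\dots,3m\}$ is transitive on the remaining points, so the orbit of this set is covered by a single element of $P$. On the other hand $|P_{m+1}|/|P_m|\to2$, because almost all sets of these sizes have trivial stabilizer. Thus normalized matching fails for large $m$.
\end{example}

\begin{proposition}\label{criterion}
Let $(R_{k-1},R_k)$ and $(R'_{k-1},R'_k)$ be $(s,\lambda)$-expanding pairs, both of sizes $M,N$.
\begin{enumerate}
\item[(a)] If $M=N$, cover relations give a perfect matching of $R_{k-1}$ with $R_k$.
\item[(b)] For every bijection $\pi:R_k\to R'_k$ there is an $S\subseteq R_k$ such that cover relations give perfect matchings of $R_{k-1}$ with $S$ and of $R'_{k-1}$ with $\pi(S)$.
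\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $|X|>M-s$, and put $Z=R_k\setminus\nabla X$. As $\partial Z$ is disjoint from $X$, condition (E2) gives
\begin{equation}\label{colarge}
N-|\nabla X|\le\lambda(M-|X|).
\end{equation}
Since $\lambda\le N/M$, this and (E3) show that $|\nabla X|\ge\frac NM|X|$ for all $X$ with $|X|>s$. With (E1) we get Hall's condition, proving (a).

For (b), by the Ford--Fulkerson theorem it suffices to show that
\[
|\nabla X|+|\nabla X'|-N\ge|X|+|X'|-M
\]
for all $X\subseteq R_{k-1}$ and $X'\subseteq R'_{k-1}$ for which the right side is positive. If $|X|,|X'|>s$, the left side is at least $N/M$ times the right side. If, say, $|X|\le s$, then $|X'|>M-s$. Applying (E1) to $X$ and \eqref{colarge} to $X'$ shows that the left side is at least $\lambda$ times the right side.
\end{proof}

The next two lemmas concern $B_n$ itself. The {\it density} of a family of $k$-sets is its size divided by $\binom nk$. The bound $\beta^{1-1/k}$ in the first proof is that of Bollob\'as and Thomason~\cite{BT}.

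\begin{lemma}\label{KK}\mbox{}
\begin{enumerate}
\item[(a)] Suppose no member of a family of $(k-1)$-sets of density $\alpha$ is contained in a member of a family of $k$-sets of density $\beta$. Then $\alpha+\beta+\alpha\beta/k\le1$.
\item[(b)] Let $2\le j\le n-2$, and let $F$ be a family of at most $\binom nj^{2/3}$ sets of size $j$. Its lower and upper shadows have sizes at least $\frac54\cdot\frac{j}{n-j+1}|F|$ and $\frac54\cdot\frac{n-j}{j+1}|F|$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), assume $\beta>0$ and write $\beta=\prod_{i=0}^{k-1}\frac{z-i}{n-i}$ with $k\le z\le n$. The last factor is the smallest, so it is at most $\beta^{1/k}$. The shadow has density at least the product of the other factors. Hence
\[
1-\alpha\ge\beta^{1-1/k}\ge\beta\Big(1+\frac{1-\beta}k\Big)\ge\beta+\frac{\alpha\beta}k.
\]

For (b), assume $F\ne\emptyset$ and write $|F|=\binom{j+t}j$ with $0\le t\le n-j$. The function $\log\binom{j+t}j=\sum_{i=1}^j\log(1+t/i)$ is concave in $t$ and vanishes at $0$, so $t\le\frac23(n-j)$. The lower shadow has size at least $\frac j{t+1}|F|$, and $t+1\le\frac45(n-j+1)$. Taking complements gives the other bound.
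\end{proof}

When $\cL$ is empty, the following is a weak form of the Frankl--Pach bound~\cite{FP}.

\begin{lemma}\label{null}
Let $1\le e<p$, and let $\cL$ be a family of $(p-1)$-sets with pairwise distances at least $2e$. Let $\varphi$ be a nonzero real function on $p$-sets such that $\sum_{y\supset u}\varphi(y)=0$ for every $(p-1)$-set $u\notin\cL$. Then the support of $\varphi$ has at least $2^e$ members.
\end{lemma}

\begin{proof}
Suppose it has fewer. Repeatedly split the support according to membership of a point, so that both parts are nonempty, and keep the smaller part. This produces a set $T$ with $|T|\le e-1$ and a member $y_0$ of the support which is the only member with its intersection with $T$.

At most one $u\in\cL$ satisfies $|y_0\setminus u|\le e$, since two such sets would be at distance at most $2e-1$. Choose $S\subseteq y_0$ of size $p-e$, including a point of $y_0\setminus u$ if this $u$ exists. Then no member of $\cL$ contains $S$. So for every $S'\supseteq S$ with $|S'|<p$,
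\[
(p-|S'|)\sum_{y\supseteq S'}\varphi(y)=\sum_{\substack{u\supseteq S'\\|u|=p-1}}\ \sum_{y\supset u}\varphi(y)=0.
\]
By inclusion-exclusion, the indicator of the condition ``$y\supseteq S$ and $y\cap T=y_0\cap T$'' is a linear combination of the indicators of $y\supseteq S'$ with $S\subseteq S'\subseteq S\cup T$. All these $S'$ have size less than $p$. Hence $\varphi(y_0)=0$, a contradiction.
\end{proof}

\section{Sets with symmetry}

From now until the end of Section~\ref{scd}, the integer $f\ge0$ is fixed, $n$ is large in terms of $f$, and $G\le S_n$ has fixity at most $f$. All $O(\cdot)$ and $o(\cdot)$ estimates depend only on $f$, and are uniform in $G$ and in the ranks considered. Put
\[
r=4f+8,\quad \theta=\frac1{5(r+1)},\quad \gamma=\frac\theta r,\quad D=n^{1/4},\quad K=\lceil\log^2n\rceil.
\]
An element of $G$ is determined by the images of any $f+1$ points, so $|G|\le n^{f+1}$. Call a set, or its orbit, {\it free} if the stabilizer of the set is trivial. Let $\nu_j$ be the number of nonfree orbits in $P_j$.

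\begin{lemma}\label{counts}\mbox{}
\begin{enumerate}
\item[(a)] For a $j$-set $x$, the collection $A(x)=\{g\in G:|gx\cap x|>f\}$ has at most $j^{2f+2}$ members. If $j\ge f+2$, at most $j^{2f+2}$ of the sets $x+b$ lie in any one orbit.
\item[(b)] If $g\ne1$ and $j\le\half$, at most $2^f(j+1)\binom nj^{1/2}$ sets of size at most $j$ are $g$-invariant.
\item[(c)] We have $|G|\nu_j\le n^{r/2}\binom nj^{1/2}$ for $j\le\half$, and $|G||P_r|\le n^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $g\in A(x)$ sends some $(f+1)$-tuple of distinct points of $x$ to another, and these tuples determine $g$. If $j\ge f+2$ and $g(x+b)=x+b'$, then $g\in A(x)$. This proves (a).

An invariant set of size at most $j$ consists of some fixed points and $i\le j/2$ nontrivial cycles of $g$. Since $\binom{\lfloor n/2\rfloor}i^2\le\binom n{2i}\le\binom nj$, we get (b).

Summing (b) over $g$ gives the first bound in (c), as $|G|^2\,2^f(j+1)\le n^{2f+4}=n^{r/2}$. The second follows from $|G||P_r|\le\binom nr+|G|\nu_r$ and $\binom nr\le n^r/r!$.
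\end{proof}

Nonfree sets are too numerous to be ignored in the middle ranks, but most of them have little symmetry.

\begin{definition}
A set $x$, or its orbit, is {\it heavy} if $d(x,gx)\le1$ for more than $K$ elements $g\in G$. Otherwise it is {\it light}.
\end{definition}

\begin{lemma}\label{light}
Let $x$ be light. Among the sets $x-a$, at most $K$ lie in any one orbit, and at most $K(f+1)$ are nonfree. The same holds for the sets $x+b$.
\end{lemma}

\begin{proof}
If $g(x-a)=x-a'$, then $d(x,gx)\le1$, which gives the first claim. Suppose $g\ne1$ fixes $x-a$. Either $x\setminus gx=\{a\}$, or $gx=x$ and $ga=a$. So each of the at most $K$ possible $g$ accounts for at most $f+1$ points $a$. For the last claim, take complements.
\end{proof}

\begin{lemma}\label{heavy}
For $j\ge n^\gamma-1$ there are $2^{o(j)}$ heavy $j$-sets.
\end{lemma}

\begin{proof}
Let $x$ be heavy. Choose elements $g_1,\dots,g_t$ with $d(x,g_ix)\le1$, each outside the subgroup generated by its predecessors, until they generate a group $H$ of order greater than $K$. Then $t\le\log_2K+1$. For each $t$, there are at most $(|G|n^2)^t$ choices for the $g_i$ and the symmetric differences $x\triangle g_ix$. Given these, the intersection of $x$ with an $H$-orbit of points is determined by whether $x$ contains one chosen point of that orbit.

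At most $2t$ of the $H$-orbits meet the symmetric differences. At most $2f$ of them have size less than $|H|$. Indeed, each such orbit $O$ contributes $|H|-|O|\ge|H|/2$ to the number of pairs consisting of a nonidentity element of $H$ and one of its fixed points, and there are at most $f|H|$ such pairs.

Every other $H$-orbit has more than $K$ points and is contained in $x$ or disjoint from it. So $x$ contains at most $j/K$ of these orbits. The number of heavy $j$-sets is therefore at most
\[
\sum_{t\le\log_2K+1}(|G|n^2)^t\,2^{2t+2f}(n+1)^{j/K}=2^{o(j)}.\qedhere
\]
\end{proof}

\section{The longest chains}

In the lowest ranks most sets may be nonfree, so we cover these ranks in advance. The chains doing so must pass through the rest of $P$ without crowding any part of it.

\begin{proposition}\label{long}
Suppose every orbit of $G$ on $[n]$ has more than $r^2$ points. There are $|P_r|$ disjoint symmetric chains whose union $L$ contains all elements of rank at most $r$ or at least $n-r$, such that both $\cL=\widetilde L$ and $\cL=\widetilde{L^c}$ satisfy the following for $r+1\le k\le\half$:
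\begin{itemize}
\item[(L1)] every $(k-1)$-set lies in at most $D$ of the $k$-sets in $\cL$;
\item[(L2)] every $(k+1)$-set contains a $k$-set not in $\cL$;
\item[(L3)] if $k\ge100r$, distinct $k$-sets in $\cL$ are at distance more than $k/100$.
\end{itemize}
\end{proposition}

\begin{proof}
By Stanley's theorem, ranks $0,\dots,r$ can be partitioned into saturated chains ending in rank $r$. Let $x_i^r$ represent the top of the $i$th chain. The average of $|gx_i^r\cap x_i^r|$ over $g\in G$ is less than $1$, so some $w_i^r\in Gx_i^r$ is disjoint from $x_i^r$.

For each $i$ we will order the other $n-2r$ points. Let $x_i^k$ be $x_i^r$ together with the first $k-r$ of them, and let $w_i^k$ be $w_i^r$ together with the last $k-r$. Then $x_i^{n-k}$ is the complement of $w_i^k$. The orbits of $x_i^r\subset\dots\subset x_i^{n-r}$ thus join the $i$th chain to its own complement, producing a symmetric chain. It remains to choose the orderings.

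\smallskip
{\it The random process.} For $j=r,\dots,100r-1$ we perform two rounds. The first extends each $x_i^j$ in turn to $x_i^{j+1}$, and the second does the same for the $w_i^j$. During a round, let $\cM$ be the union of the orbits of the $(j+1)$-sets chosen so far in that round. Suppose $u$ is the set now being extended. A point $b$, not yet used in the current $x_i$ or $w_i$, is {\it admissible} if
\begin{itemize}
\item $u+b\notin\cM$, and
\item no $(j+2)$-set has all its $(j+1)$-subsets in $\cM\cup G(u+b)$.
\end{itemize}
We choose an admissible point uniformly at random. After the last round, we put the unused points for each $i$ in uniformly random order, independently.

A {\it pencil} is a family of $(j+1)$-sets of one of two kinds: all sets $v+b$, for a fixed $j$-set $v$; or all sets $v+b+gb$ of size $j+1$, for a fixed $(j-1)$-set $v$ and a fixed $g\in G$. We abort the process as soon as some pencil has more than $D$ members in $\cM$.

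\smallskip
{\it Most points are admissible.} Suppose the process has not been aborted. By Lemma~\ref{counts}(a), $|A(u)|=O(1)$. Discard the points $b$ that are already used, that lie in $gu$ for some $g\in A(u)$, that are fixed by a nonidentity element of $A(u)$, or that satisfy $u+b\in\cM$. This discards at most $D+O(1)$ points. Fix $a\in u$.

Let $b$ be a remaining point which is not admissible. By the earlier choices, no $(j+2)$-set has all its $(j+1)$-subsets in $\cM$. So, after translating by an element of $G$, there is a set $u+b+b'$ with all its $(j+1)$-subsets in $\cM\cup G(u+b)$.

Suppose $g(u+b)=u-a+b+b'$. Then $g\ne1$, and $|gu\cap u|\ge j-2>f$, so $g\in A(u)$. As $b\notin gu$, we must have $gb=b$, which was excluded. Therefore
\begin{equation}\label{inM}
u-a+b+b'\in\cM.
\end{equation}
Next, either $u+b'\in\cM$, or $u+b'=g(u+b)$ for some $g$. In the second case $g\in A(u)$, and $b'\in gu$ or $b'=gb$. Thus either $b'$ lies in a list of at most $D+O(1)$ points that does not depend on $b$, or $b'=gb$ for some $g\in A(u)$. For each listed $b'$, and for each such $g$, condition \eqref{inM} and the bound on pencils leave at most $2D$ possibilities for $b$.

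Hence all but $O(D^2)$ points are admissible. In particular, at each step any given point is chosen with conditional probability at most $2/n$.

\smallskip
{\it The process is unlikely to be aborted.} Fix a round and a pencil, and condition on the earlier rounds. The sets $u_i$ to be extended lie in distinct orbits. Say that $i$ {\it hits} if the extension of $u_i$ lies in the orbit of a member of the pencil, and let $c_i$ count the points that would make it do so.

A given orbit of $(j+1)$-sets covers at most $j+1$ of the orbits $Gu_i$. By Lemma~\ref{counts}(a), it is reached from each such $u_i$ by $O(1)$ points. A pencil has at most $n$ members, so $\sum_i2c_i/n\le C$ for a constant $C=C(f)$. The probability of at least $t$ hits is then at most $C^t/t!$.

The members of a pencil share at least $f+1$ points, so one orbit contains at most $(j+1)^{f+1}$ of them. Aborting therefore requires at least $D/(j+1)^{f+1}$ hits on some pencil. The number of pencils is polynomial in $n$, so the process is aborted with probability $o(1)$. If it is not aborted, the chains are disjoint in ranks up to $100r$ and in the complementary ranks, and (L1) and (L2) hold for $k\le100r$.

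\smallskip
{\it The remaining ranks.} We claim that, with probability $1-o(1)$, the process is not aborted and
\begin{equation}\label{far}
d(x_i^k,gx_{i'}^k)>k/100\quad\text{unless $i=i'$ and $g=1$},
\end{equation}
for $100r\le k\le\half$, and likewise for the $w_i^k$. This gives disjointness and (L3) in these ranks, and (L3) implies (L1) and (L2).

Each ordering involves $O(1)$ steps taken in the rounds. So the probability of completing the process with a prescribed ordering for one index is $O(1/(n-2r)!)$. For two indices it is $O(1/(n-2r)!^2)$. Write $B=\binom nk$, and note that $\binom{n-2r}{k-r}\ge n^{-2r}B$. A prescribed value of $x_i^k$ thus has probability $O(n^{2r}/B)$. Prescribed values of $x_i^k$ and $x_{i'}^k$, with $i\ne i'$, have probability $O(n^{4r}/B^2)$.

Since $n/k\ge1.9$ and $1.9^9>100\mathrm{e}$, the number of sets of size at most $k/100$ is at most
\[
(100\mathrm{e}\,n/k)^{k/100}\le(n/k)^{k/10}\le B^{1/10}.
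\]
So for a given $g$, at most $B^{6/5}$ pairs of $k$-sets $(x,x')$ have $d(x,gx')\le k/100$.

Now let $g\ne1$ and $d(x,gx)\le k/100$. The sets $x\setminus gx$ and $gx\setminus x$ determine $x$ on every cycle of $g$ that meets them. The rest of $x$ is $g$-invariant. By Lemma~\ref{counts}(b) there are $O(nB^{7/10})$ such $x$.

In either case, a given instance of \eqref{far} fails with probability $O(n^{4r}B^{-3/10})$. There are $O(n^{2r+f+2})$ instances, counting those for the $w_i^k$, and $B\ge\binom n{100r}$. The total probability of failure is $O(n^{7r-30r})=o(1)$.
\end{proof}

\section{Symmetric chain decomposition}\label{scd}

Now assume also that every orbit of $G$ on $[n]$ has more than $f$ points. We distinguish two cases.
\begin{itemize}
\item[I.] Every orbit has more than $r^2$ points. Take $L$ from Proposition~\ref{long}, and put $\ell=|P_r|$ and $k_0=r+2$.
\item[II.] Some orbit has at most $r^2$ points. The group acts faithfully on that orbit, so $|G|\le(r^2)!$. Put $L=\emptyset$, $\ell=0$ and $k_0=2$.
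\end{itemize}
In Case II, properties (L1)--(L3) hold trivially in every rank. For $k_0-1\le j\le\half$, put
\[
R_j=P_j\setminus L,\qquad R'_j=P_j\setminus L^c,\qquad m_j=\frac1{|G|}\binom nj,\qquad\varepsilon_j=\frac{\nu_j+\ell}{m_j}.
\]
Then $|R_j|=|R'_j|=|P_j|-\ell$, which lies between $(1-\varepsilon_j)m_j$ and $(1+\varepsilon_j)m_j$. By Lemma~\ref{counts}(c),
\begin{equation}\label{eps1}
\varepsilon_j\le2n^{r/2}\binom nj^{-1/2}\qquad(r+1\le j\le\half).
\end{equation}
We also have
\begin{equation}\label{eps2}
\varepsilon_j\le n^{-\theta j}\qquad(k_0-1\le j\le n^\gamma).
\end{equation}
For $j\ge r+1$ this follows from \eqref{eps1}: we have $\binom nj\ge n^{(1-\gamma)j}$, $r\le\frac r{r+1}j$ and $\gamma\le\frac1{2(r+1)}$, so $\varepsilon_j\le2n^{-j/(4(r+1))}$. For $j\le r$ we are in Case II, where Lemma~\ref{counts}(b) gives $\varepsilon_j=O(n^{-1/2})$, while $\theta j<1/5$.

Fix $k$ with $k_0\le k\le\half$. Put $M=|R_{k-1}|$, $N=|R_k|$ and $\varepsilon=\max(\varepsilon_{k-1},\varepsilon_k)$, so that $\varepsilon=o(1)$. By Stanley's theorem, $M\le N$. We will show that $(R_{k-1},R_k)$ is expanding. The proofs apply to $(R'_{k-1},R'_k)$ with the same parameters, on replacing $L$ by $L^c$.

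\begin{lemma}\label{large}
Let $X\subseteq R_{k-1}$ and $Z=R_k\setminus\nabla X$. If $|\nabla X|<\frac NM|X|$, then $|X|/M$ or $|Z|/N$ is less than $32k\varepsilon$.
\end{lemma}

\begin{proof}
Put $\xi=|X|/M$ and $\zeta=|Z|/N$, so that $\xi+\zeta>1$. Suppose $\xi,\zeta\ge32k\varepsilon$. The density $\alpha$ of $\widetilde X$ satisfies
\[
\alpha\ge(|X|-\nu_{k-1})/m_{k-1}\ge\xi-2\varepsilon\ge\xi/2.
\]
Likewise the density $\beta$ of $\widetilde Z$ satisfies $\beta\ge\zeta-2\varepsilon\ge\zeta/2$. One of $\xi,\zeta$ exceeds $1/2$, so $\alpha\beta\ge4k\varepsilon$. Hence $\alpha+\beta+\alpha\beta/k>1$, contrary to Lemma~\ref{KK}(a).
\end{proof}

We begin with the low ranks, where every element has many upper covers.

\begin{proposition}\label{low}
Suppose $k\le n^\gamma$, and put
\[
h=(r^2)!\,k^{2f+2},\qquad\lambda=\frac n{2kh},\qquad s=\Big(\frac\lambda{2n}\Big)^{k-1}m_{k-1}.
\]
Then $(R_{k-1},R_k)$ is $(s,\lambda)$-expanding.
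\end{proposition}

\begin{proof}
As $\gamma(2f+4)=\theta/2$, we have $2n/\lambda=4kh\le n^{\theta/2}$. In particular $\lambda\ge n^{1/2}$.

For a $(k-1)$-set $x$, at most $h$ of the sets $x+b$ lie in one orbit. This follows from Lemma~\ref{counts}(a) in Case I and from the bound on $|G|$ in Case II. By (L1), each element of $R_{k-1}$ is therefore covered by at least $(n-k+1-D)/h\ge n/(2h)$ elements of $R_k$. Each of these covers at most $k$ elements. So $|\nabla X|\ge\lambda|X|$ for every $X$. This gives (E1), and also $\lambda\le N/M$.

For (E2), it suffices to show that an inclusion-minimal $Z$ with $|Z|>\lambda|\partial Z|$ has $|\partial Z|\ge s$. Put $X=\partial Z$, which is nonempty by (L2). Every element of $X$ is covered by more than $\lambda$ elements of $Z$, since otherwise we could delete those elements from $Z$ and preserve the inequality. Thus for $x\in\widetilde X$ and $a\in x$, more than $\lambda$ points $b$ satisfy $x+b\in\widetilde Z$. By (L1), all but at most $D$ of them satisfy $x-a+b\notin\widetilde L$, and hence $x-a+b\in\widetilde X$.

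Start from one member of $\widetilde X$ and replace its $k-1$ points in turn, staying in $\widetilde X$ and never reusing an original point. There are at least $\lambda-D-k\ge\lambda/2$ choices at each step. Therefore
\[
|X|\ge\frac{|\widetilde X|}{|G|}\ge\frac{(\lambda/2)^{k-1}}{(k-1)!\,|G|}\ge s.
\]

Finally, suppose $X$ violates (E3), and let $Z=R_k\setminus\nabla X$. Then $|X|/M>s/M$ and $|Z|/N>1-|X|/M\ge s/M$. By \eqref{eps2},
\[
s/M\ge\tfrac12n^{-\theta(k-1)/2}\ge32k\,n^{-\theta(k-1)}\ge32k\varepsilon,
\]
which contradicts Lemma~\ref{large}.
\end{proof}

In higher ranks an element may have only one upper cover, as in Example~\ref{ex}. Here we use Lemma~\ref{null}, which controls all subsets up to a size far exceeding the number of heavy orbits.

\begin{proposition}\label{high}
Suppose $k>n^\gamma$, and put $s=\lfloor2^{k/300}\rfloor$. Then $(R_{k-1},R_k)$ is $(s,1)$-expanding.
\end{proposition}

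\begin{proof}
Put $e=\lfloor(k-1)/200\rfloor$, so that $|G|s<2^e$. Let $Z\subseteq R_k$ with $|Z|\le s$. To a $G$-invariant function $\varphi$ supported on $\widetilde Z$, associate the function $u\mapsto\sum_{y\supset u}\varphi(y)$ on the $(k-1)$-sets outside $\widetilde L$. This function is $G$-invariant and supported on $\widetilde{\partial Z}$. By (L3) and Lemma~\ref{null}, the resulting linear map is injective. Comparing dimensions gives $|\partial Z|\ge|Z|$.

Any larger $Z$ has a subset of size $s$, and so has $|\partial Z|\ge s$. This proves (E2). The same argument applied to complements of sets, with $p=n-k+1$ in Lemma~\ref{null}, proves (E1).

For (E3), let $(j,j')$ be either $(k-1,k)$ or $(k,k-1)$. For $U\subseteq R_j$, let $\Gamma U\subseteq R_{j'}$ denote $\nabla U$ or $\partial U$ accordingly. We claim that
\begin{equation}\label{medium}
s<|U|\le\frac1{|G|}\binom nj^{2/3}\quad\Longrightarrow\quad|\Gamma U|\ge\frac{|R_{j'}|}{|R_j|}\,|U|.
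\end{equation}

Let $p$ be the number of $j'$-sets comparable to a given $j$-set, and let $p'$ be the number of $j$-sets comparable to a given $j'$-set. Then $\{p,p'\}=\{k,n-k+1\}$, both numbers exceed $n^\gamma$, and $|R_{j'}|/|R_j|=(1+o(1))p/p'$. By Lemma~\ref{heavy} and the bound $\ell\le n^r$, the number of elements in these two ranks that are heavy or lie in $L$ is $2^{o(k)}=o(|U|/n)$.

Suppose first that at least $|U|/20$ elements of $U$ are light and nonfree. By Lemma~\ref{light}, these elements take part in at least $p|U|/(20K)$ cover relations with elements of $P_{j'}$. Only $o(|U|)$ of these relations end at an element that is heavy or lies in $L$. By Lemma~\ref{light} again, each other endpoint occurs at most $K(f+1)$ times. Hence
\[
|\Gamma U|\ge\frac{p|U|}{40K^2(f+1)}\ge\frac{2p}{p'}|U|.
\]
Otherwise at least $\frac9{10}|U|$ elements of $U$ are free. Apply Lemma~\ref{KK}(b) to the sets in these orbits. Since each orbit in the shadow has at most $|G|$ members, we obtain
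\[
|\Gamma U|\ge\frac54\cdot\frac9{10}\cdot\frac p{p'}|U|-\ell\ge\frac{11}{10}\cdot\frac p{p'}|U|.
\]
This proves \eqref{medium}.

Now suppose $X$ violates (E3), and let $Z=R_k\setminus\nabla X$. Then $|X|>s$ and $|Z|>N(1-|X|/M)\ge s$. Also $|\partial Z|\le M-|X|<\frac MN|Z|$. So the conclusion of \eqref{medium} fails for both $X$ and $Z$, and both must exceed the upper bound in its hypothesis. It follows that
\[
\min\Big(\frac{|X|}M,\frac{|Z|}N\Big)\ge\frac12\binom nk^{-1/3}.
\]
By \eqref{eps1}, $\varepsilon\le2n^{(r+1)/2}\binom nk^{-1/2}$. As $\binom nk\ge1.9^k$ and $k>n^\gamma$, the displayed minimum exceeds $32k\varepsilon$. This contradicts Lemma~\ref{large}.
\end{proof}

We can now assemble the decomposition.

\begin{theorem}\label{main}
For every $f\ge0$ there is an $n_0(f)$ with the following property. Let $n\ge n_0(f)$ and $G\le S_n$. Suppose that every nonidentity element of $G$ fixes at most $f$ points, and that every orbit of $G$ on $[n]$ has more than $f$ points. Then $B_n/G$ has a symmetric chain decomposition.
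\end{theorem}

\begin{proof}
We decompose $P\setminus L$. If $n$ is even, begin with the elements of $R_{n/2}$ as one-element chains. If $n$ is odd, begin with a perfect matching between the two middle ranks of $P\setminus L$. This exists by Propositions~\ref{high} and~\ref{criterion}(a).

Suppose that ranks $k,\dots,n-k$ of $P\setminus L$ have been partitioned into symmetric chains, where $k_0\le k\le n/2$. For each chain that meets rank $k$, send its bottom element to the complement of its top element. This defines a bijection $\pi:R_k\to R'_k$. By Proposition~\ref{low} or~\ref{high}, we may apply Proposition~\ref{criterion}(b) to $\pi$. Extend the chains whose bottoms lie in the resulting $S$ downward by the first matching, and upward by the complement of the second. Ranks $k-1,\dots,n-k+1$ of $P\setminus L$ are now partitioned into symmetric chains.

Continue through $k=k_0$. In Case I, the chains of $L$ cover everything that remains. In Case II, only $\emptyset$ and $[n]$ remain, and we attach both to a chain that meets rank $1$.
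\end{proof}

\section{Relation to the Canfield--Mason conjecture}

The condition on orbits in Theorem~\ref{main} is automatic for transitive groups of degree $n>f$. It is also automatic for $f=0$, that is, for semiregular groups. Taking $f=0,1,2$ gives the following.

\begin{corollary}\label{families}
There is an absolute constant $n_1$ such that, for $n\ge n_1$, the poset $B_n/G$ has a symmetric chain decomposition in each of these cases:
\begin{enumerate}
\item $G$ is the dihedral group of symmetries of the $n$-gon;
\item $G$ is semiregular, for example any group of order $n$ acting on itself, or any transitive abelian group;
\item $G$ is a Frobenius group of degree $n$, for example $\mathrm{AGL}_1(q)$ with $n=q$;
\item $G$ is $\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$ acting on the $n=q+1$ points of the projective line.
\end{enumerate}
\end{corollary}

These examples can be fed into the known constructions. For instance, $B_{nt}/(G\wr C_t)\cong(B_n/G)^t/C_t$, so Dhand's theorem~\cite{Dh} yields a further family.

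\begin{corollary}
If $G$ satisfies the hypotheses of Theorem~\ref{main}, then $B_{nt}/(G\wr C_t)$ has a symmetric chain decomposition for every $t\ge1$.
\end{corollary}

\begin{remark}
The threshold $n_0(f)$ can be computed from the proof, but it is far too large for the remaining cases to be checked by machine. Thus Problem~1 of~\cite{DT} stays open for finitely many $n$. The proof also does not extend as it stands to groups of large fixity. For $\mathrm{AGL}_d(2)$, for example, every set contained in a hyperplane is fixed pointwise by a large subgroup, and the estimates of Section~3 fail.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT} B. Bollob\'as and A. Thomason, {\it Threshold functions}, Combinatorica {\bf 7} (1987), 35--38.

\bibitem{CM} E. R. Canfield and S. Mason, {\it When is a quotient of the Boolean lattice a symmetric chain order?}, preprint (2006).

\bibitem{Dh} V. Dhand, {\it Symmetric chain decomposition of necklace posets}, Electron. J. Combin. {\bf 19}(1) (2012), P26.

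\bibitem{DMT} D. Duffus, J. McKibben-Sanders and K. Thayer, {\it Some quotients of chain products are symmetric chain orders}, Electron. J. Combin. {\bf 19}(2) (2012), P46; see also arXiv:1107.1098.

\bibitem{DT} D. Duffus and K. Thayer, {\it Symmetric chain decompositions of quotients of chain products by wreath products}, arXiv:1209.2579.

\bibitem{FF} L. R. Ford and D. R. Fulkerson, {\it Network flow and systems of representatives}, Canad. J. Math. {\bf 10} (1958), 78--84.

\bibitem{FP} P. Frankl and J. Pach, {\it On the number of sets in a null $t$-design}, European J. Combin. {\bf 4} (1983), 21--23.

\bibitem{Gr} J. R. Griggs, {\it Sufficient conditions for a symmetric chain order}, SIAM J. Appl. Math. {\bf 32} (1977), 807--809.

\bibitem{GKS} J. R. Griggs, C. E. Killian and C. D. Savage, {\it Venn diagrams and symmetric chain decompositions in the Boolean lattice}, Electron. J. Combin. {\bf 11} (2004), R2.

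\bibitem{HS} P. Hersh and A. Schilling, {\it Symmetric chain decomposition for cyclic quotients of Boolean algebras and relation to cyclic crystals}, Int. Math. Res. Not. (2013); arXiv:1107.4073.

\bibitem{Jo} K. K. Jordan, {\it The necklace poset is a symmetric chain order}, J. Combin. Theory Ser. A {\bf 117} (2010), 625--641.

\bibitem{Lo} L. Lov\'asz, {\it Combinatorial Problems and Exercises}, North-Holland, 1979.

\bibitem{St} R. P. Stanley, {\it Quotients of Peck posets}, Order {\bf 1} (1984), 29--34.

\end{thebibliography}

\end{document}
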